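\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}:}

\title{Betti Numbers of the Secant Varieties to a General Curve}
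\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a Brill--Noether general curve of genus $g$ be embedded by a line bundle of degree at least $2(k+2)g^2$. We determine every graded Betti number of its $k$th secant variety, by a determinant of size $k+2$ built from Laguerre polynomials. The formula characterizes Brill--Noether generality, and the order $kg^2$ of the degree bound cannot be lowered.
\end{abstract}

\section{The Result}

Let $C$ be a smooth complex projective curve of genus $g\geq2$, embedded in $\PP^r$, $r=d-g$, by a line bundle $L$ of degree $d\geq 2g+2k+1$. Its $k$th secant variety $\Sigma_k$ is the union of the $(k+1)$-secant $k$-planes, and has codimension $e=r-2k-1$. With $S=\Sym H^0(L)$, the graded Betti numbers of $\Sigma_k$ are
$$\beta_{p,q}=\dim\Tor^S_p(S/I_{\Sigma_k},\CC)_{p+q}.$$
The following was conjectured by Vermeire \cite{V} and Sidman--Vermeire \cite{SV}, and proved by Ein, Niu and Park.

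\begin{thm}[\cite{ENP,ENP2}]\label{enp}
The variety $\Sigma_k$ is normal and arithmetically Cohen--Macaulay, its ideal is $(2k+3)$-regular, and it satisfies $N_{k+2,\,e-g}$.
\end{thm}

No form of degree at most $k+1$ vanishes on $\Sigma_k$. So apart from $\beta_{0,0}$ the Betti table lies in the rows $k+1\leq q\leq2k+2$, and it leaves the first of these only in its last $g$ columns. Choe, Kwak and Park found the shape of that block, extending the gonality theorem of Ein and Lazarsfeld \cite{EL}.

\begin{thm}[\cite{CKP}]
Let $d\gg0$, $e-g<p\leq e$ and $0\leq j\leq k+1$. Then $\beta_{p,2k+2-j}\neq0$ if and only if $C$ carries a $g^j_{e-p+j}$.
\end{thm}

What remains is to find the numbers. The Hilbert function gives only the alternating sum along each diagonal $p+q=w$, and in large genus a diagonal can hold $k+2$ nonzero entries. The complete table has been computed for every $k$ in genus at most $2$ \cite{vBH,F,Li}. For general curves of arbitrary genus it was computed recently for $k=0$, when $d\geq4g-3$, by Lee, Li and Park \cite{LLP}. We compute it for all $g$ and $k$.

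Say that $C$ is \emph{Brill--Noether general through rank $m$} if
$$\dim W^i_n(C)\leq g-(i+1)(g-n+i)\qquad\text{whenever }1\leq i\leq m\text{ and }g-n+i\geq1,$$
a negative bound meaning that the locus is empty. The general curve has this property for every $m$.

Put $m=k+1$, and index the table from its far corner:
$$b_{n,j}=\beta_{e-n+j,\;2m-j}\qquad(0\leq n\leq r,\quad 0\leq j\leq m).$$
These include all nonzero Betti numbers other than $\beta_{0,0}$. Fixing $n$ fixes the diagonal $w=p+q=r+1-n$. With $\epsilon=g-1-n$, define for integers $a\geq0$ and $b$
$$P_a(t)=\sum_{i=0}^a\binom{a+\epsilon}{a-i}\frac{(-t)^i}{i!},\qquad
Q_b(t)=\sum_{i\geq0}\binom{n-g-b}{i-\epsilon}\frac{t^i}{i!},$$
$$I_{a,b}(t)=\binom ba\binom{n-g-b}{n-g-a}+\int_0^tP_aQ_b .$$
Here $\binom xi=x(x-1)\cdots(x-i+1)/i!$ for $i\geq0$, and $\binom xi=0$ for $i<0$. Thus $P_a$ is the Laguerre polynomial $L_a^{(\epsilon)}$. Let $M_n(t,y)$ be the matrix with rows and columns indexed by $0,\dots,m$ and entries
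$$(M_n)_{a,b}=\delta_{ab}-(1+y)I_{a,b}(t)\quad(b<m),\qquad (M_n)_{a,m}=I_{a,\,m-w}(t).$$

\begin{thm}\label{main}
Let $C$ be Brill--Noether general through rank $k+1$, and let $L$ be any line bundle of degree $d\geq2(k+2)g^2$. Then for $0\leq n\leq r$,
\begin{equation}\label{formula}
\sum_{j=0}^{k+1}b_{n,j}\,y^j=\frac{\partial^g}{\partial t^g}\Big(e^t\det M_n(t,y)\Big)\Big|_{t=0}.
\end{equation}
\end{thm}

The hypothesis on $C$ is exactly the right one. For $k=0$ the next statement is due to Lee, Li and Park \cite[Corollary 1.2]{LLP}.

\begin{thm}\label{converse}
For an arbitrary curve and $d\geq2(k+2)g^2$, each $b_{n,j}$ is at least the value given by \eqref{formula}. For $d\gg0$, equality holds for all $n,j$ if and only if $C$ is Brill--Noether general through rank $k+1$.
\end{thm}

The numbers in \eqref{formula} are polynomials in $d$, and their leading coefficients factor. Write $f^\lambda$ for the number of standard Young tableaux of shape $\lambda$, and $\operatorname{PP}(a,b,c)$ for the number of plane partitions in an $a\times b\times c$ box.

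\begin{cor}\label{leading}
In the situation of Theorem~\ref{main}, fix $n,j$ with $\kappa=g-n+j\geq1$ and put $\rho=g-(j+1)\kappa$. If $\rho<0$ then $b_{n,j}=0$. Otherwise $b_{n,j}$ is a polynomial in $d$ with leading term
$$f^{(\kappa+\rho,\kappa^j)}\cdot\operatorname{PP}(k+1-j,\;j+1,\;\kappa-1)\cdot\frac{d^{\rho+j}}{(\rho+j)!}.$$
\end{cor}

\begin{ex}
Let $C$ be non-hyperelliptic of genus $4$, let $d\geq96$, and put $s=d-9$. The nonlinear part of the Betti table of $\Sigma_1$ is
$$\begin{array}{c|cccc}
 & p=s-1 & s & s+1 & s+2\\ \hline
q=3 & 3\binom s3+5\binom s2+2s & 6s+8 & 0&0\\[3pt]
q=4 & \binom s3-2\binom s2-s+4 & 3\binom s2+3s-3 & 6s+12 & 10
\end{array}$$
\end{ex}

\begin{rem}
For $k=0$ the bound of \cite{LLP} is better than ours, but no bound linear in $g$ and $k$ is possible. By Proposition~\ref{sharp}, as $k\to\infty$ the formula fails in degrees as large as $(1-o(1))kg(g-1)$.
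\end{rem}

We first identify each diagonal of the table with the hypercohomology of one complex on the symmetric product $C_n$, a symmetric power of the codifferential of the Abel--Jacobi map. The difficulty is to separate its $k+2$ cohomology sheaves, which live on successive Brill--Noether loci. When $k=0$ there are only a kernel and a cokernel, and \cite{LLP} uses the Buchsbaum--Rim complex. In general we compute the sheaves for a generic matrix, bound their projective dimensions so that they specialize to $C_n$, and sum their characters into a determinant.

\section{The Proof}

Let $K$ be the canonical bundle of $C$, let $V=H^0(L)$, and let $\cD\subset C\times C_n$ be the universal divisor. For a line bundle $B$ on $C$, let $E_{n,B}$ be the direct image on $C_n$ of $B|_\cD$. We have $E_{n,K}=\Omega^1_{C_n}$. In terms of the usual classes $x$ (ample) and $\theta$ (nef), the bundle $N_L=\det E_{n,L}$ has class $\theta+(r+1-n)x$. For this and the other facts of Brill--Noether theory that we use, see \cite{ACGH}.

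A map of vector bundles $\psi:\cU\to\cW$ is regarded as a complex in degrees $0$ and $1$. Its symmetric power $\Sym^m\psi$ has the term $\Sym^{m-j}\cU\otimes\wedge^j\cW$ in degree $j$. On $C_n$ we consider the evaluation map and the sheaves
$$\varphi:H^0(K)\otimes\OO\longrightarrow\Omega^1_{C_n},\qquad \cH^j=\cH^j(\Sym^m\varphi).$$
We recall two facts.

\begin{lemma}[{\cite[\S3]{CKP}}]\label{recall}
Let $d\geq2g+2k+1$.
\begin{enumerate}
\item The canonical module $\Omega=\bigoplus_tH^0(\omega_{\Sigma_k}(t))$ is the module of $\mathfrak S_m$-invariant sections of $K^{\boxtimes m}\otimes\Sym E_{m,L}$ on $C^m$.
\item For $i\leq m$, the direct image of $N_L(-\cD_1-\dots-\cD_i)$ under $C^i\times C_n\to C^i$ is $\wedge^n\ker(V\otimes\OO\to E_{i,L})\subset\wedge^nV\otimes\OO$, and its higher direct images vanish.
\end{enumerate}
Here tautological bundles are pulled back to the Cartesian products, and $\cD_s$ is the pullback of $\cD$ by the $s$th factor.
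\end{lemma}

Computing syzygies on symmetric products goes back to Voisin \cite{Vo} and Ein--Lazarsfeld \cite{EL}. For secant varieties, \cite{CKP} works on $C_m\times C_n$ and compares consecutive values of $m$ by a trace map. We assemble all the traces into one complex.

\begin{prop}\label{koszul}
For every curve $C$, every $d\geq2g+2k+1$ and $0\leq n\leq r$,
$$b_{n,j}=\dim\mathbb H^j(C_n,N_L\otimes\Sym^m\varphi),$$
and this hypercohomology vanishes for $j>m$.
\end{prop}

\begin{proof}
Choose points $o\neq o'$ and put $Y_0=C\setminus o$, $Y_1=C\setminus o'$, $Y_{01}=Y_0\cap Y_1$. The complex
$$\mathcal A:\quad\Gamma(Y_0,K)\oplus\Gamma(Y_1,K)\longrightarrow\Gamma(Y_{01},K)\xrightarrow{\ \operatorname{Res}_o\ }\CC,$$
in degrees $0,1,2$, is a resolution of $H^0(K)$.

By a \emph{system} on a variety $X$ we mean quasi-coherent sheaves $\cF_I$ on $C^I\times X$, for $I\subset\{1,\dots,m\}$, with transitive maps $\cF_I\to\operatorname{pr}^*\cF_{I'}$ for $I'\subset I$, all equivariant under $\mathfrak S_m$. For $\sigma\in\{0,1,01,*\}^m$ let $I=\{i:\sigma_i\neq*\}$, and let $\Phi_\sigma(\cF)$ be the direct image on $X$ of the restriction of $K^{\boxtimes I}\otimes\cF_I$ to $\prod_{i\in I}Y_{\sigma_i}\times X$. These sheaves form an $m$-fold complex modeled on $\mathcal A^{\otimes m}$: to pass from $\sigma_i=01$ to $\sigma_i=*$, map $\cF_I$ to $\operatorname{pr}^*\cF_{I\setminus i}$ and take the residue in the $i$th variable. Let $\Phi(\cF)$ be the invariant part of the total complex, with $\mathfrak S_m$ acting by the Koszul sign rule. Then $\Phi$ is an exact functor, with values in complexes in degrees $0,\dots,2m$.

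First let $X$ be a point. Let $E_I$ be the pullback of $E_{|I|,L}$ to $C^I$ and $M_I=\ker(V\otimes\OO\to E_I)$. Then $\mathcal T=\Phi(\Sym E)$ is a complex of nonnegatively graded $S$-modules. The terms involving $*$ have degree at least $2$, so $H^0(\mathcal T)=\Omega$ by Lemma~\ref{recall}(1). The exact sequences
$$0\to\wedge^nM_I\to\wedge^nV\otimes\OO\to\wedge^{n-1}V\otimes E_I\to\dots\to\Sym^nE_I\to0$$
give, for every $n\geq0$,
\begin{equation}\label{one}
H^{j-n}(\mathcal T\otimes^{\mathbf L}_S\CC)_n=H^j\Phi(\wedge^nM).
\end{equation}

Next let $X=C_n$ and $\mathcal G_I=N_L(-\sum_{i\in I}\cD_i)$. Since the $Y$'s are affine, Lemma~\ref{recall}(2) shows that $\Phi_\sigma(\mathcal G)$ has no higher cohomology and has global sections $\Phi_\sigma(\wedge^nM)$. Moreover $\Phi(\mathcal G)=N_L\otimes\Sym^m\mathcal B$, where $\mathcal B\subset\mathcal A\otimes\OO_{C_n}$ is obtained by replacing $K$ with $K(-\cD)$ in the first two terms. The quotient of $\mathcal A\otimes\OO_{C_n}$ by $\mathcal B$ is the \v Cech resolution of $E_{n,K}$. Hence $\mathcal B$ and $\varphi$ are linked by quasi-isomorphisms of bounded flat complexes. In characteristic zero these are preserved by $\Sym^m$, so
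\begin{equation}\label{two}
H^j\Phi(\wedge^nM)=\mathbb H^j(C_n,N_L\otimes\Sym^m\varphi).
\end{equation}

We claim that $\mathcal T$ is a resolution of $\Omega$. Otherwise its top cohomology lies in a degree $i>0$, and by Nakayama's lemma \eqref{one} is nonzero for some $n$ with $j=n+i$. Then $n<j\leq2m\leq r$, so $N_L$ is ample. Nakano vanishing gives $H^a(N_L\otimes\Omega^b_{C_n})=0$ for $a+b>n$. Thus \eqref{two} is zero, a contradiction.

Therefore \eqref{two} equals $\Tor_{n-j}(\Omega,\CC)_n$. By Theorem~\ref{enp} this is dual to $\Tor_{e-n+j}(S/I_{\Sigma_k},\CC)_{r+1-n}$. For $n\leq r$ and $j>m$ the latter vanishes, because $I_{\Sigma_k}$ begins in degree at least $m+1$.
\end{proof}

We turn to the generic matrix. Let $U,W$ be vector spaces of dimensions $u,n$, let $A=\Sym(U\otimes W^*)$, and let $\sH^j$ be the $j$th cohomology module of $\Sym^m$ of the universal map $U\otimes A\to W\otimes A$.

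To \emph{shift} a sequence is to add $(n,n-1,n-2,\dots)$ to it. For a finite set of integers $T$, let $[T]$ be the sequence whose shift lists $T$ in decreasing order. We use Bott's theorem \cite[\S4.1]{W} in the following form. On a Grassmannian with tautological sequence $0\to\cK\to U\to Q\to0$, the bundle $\Sch_\beta Q\otimes\Sch_\gamma\cK$ has no cohomology if the shift of $(\beta,\gamma)$ has a repeated entry. Otherwise its only cohomology is $\Sch_{[T]}U$, where $T$ is the set of entries of the shift, in degree equal to the number of inversions.

\begin{prop}\label{generic}
The modules $\sH^j$ have the following properties.
\begin{enumerate}
\item As a representation, $\sH^j=\bigoplus_T\Sch_{[T\cup\{m\}]}U\otimes\Sch_{[T]}W^*$, where $T$ runs over the $n$-element subsets of $\mathbb Z_{\geq0}\setminus\{m\}$ with exactly $j$ elements less than $m$.
\item Every weight $(a_1,\dots,a_n)$ of $GL(W^*)$ in $\Tor_i^A(\sH^j,\CC)$ has all $a_s\geq-1$, and $\sum_s\max(a_s-m,0)\leq i$.
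\item The projective dimension of $\sH^j$ is at most $m(m+\max(u-n,1))$.
\end{enumerate}
\end{prop}

Part (1) is a standard kind of application of Bott's theorem; compare \cite{G}. For (2) and (3) we use the subquotients of a polynomial ring studied by Raicu and Weyman \cite{RW}.

\begin{proof}
In each degree $\sH^j$ and its Koszul homology are polynomial functors of $U$. So all three statements for $u\leq n$ follow from the case $u>n$, which we now assume.

\step{The character} Let $\PP$ be the space of lines $\ell\subset U$, let $Q=U/\ell$, and let $\mathcal S=\Sym(Q\otimes W^*)$. The Koszul complex with terms $\wedge^jW\otimes\ell^{-j}\otimes A$ has only the cohomology $\mathcal S\otimes\det W\otimes\ell^{-n}$, in degree $n$. Tensor it with $\ell^m\otimes\omega_\PP$. Since $m-n>-u$, each term has cohomology only in degree $u-1$, and these groups form the complex defining the $\sH^j$. Hence
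\begin{equation}\label{onP}
\sH^j=H^{j+u-1-n}\big(\PP,\ \mathcal S\otimes\det W\otimes(\det Q)^{-1}\otimes\ell^{\,m+u-1-n}\big).
\end{equation}
Write $\mathcal S=\bigoplus_\lambda\Sch_\lambda Q\otimes\Sch_\lambda W^*$ and attach to $\lambda$ the set $T=\{\lambda_s+n-s\}_{s\leq n}$. The shifted weight in \eqref{onP} is $(T,-1,\dots,-(u-1-n),m)$, and (1) follows.

\step{A filtration} By Pieri's rule, multiplication by $Q\otimes W^*$ raises one element of $T$ by one. Filter $\mathcal S$ by the value of $\sum_{t\in T}\min(t,m+1)$. This is a finite filtration by ideals. Its graded pieces are direct sums of modules $\mathcal J_Z$, where $\mathcal J_Z$ collects the $T$ with $T\cap[0,m]=Z$. If $m\in Z$ then $\mathcal J_Z$ contributes nothing to \eqref{onP}. Distinct $T$ give distinct representations of $GL(W)$, so all connecting maps vanish. Thus $\sH^j$ is filtered by the contributions $\mathsf P_Z$ of the sets $Z\subset[0,m-1]$ with $|Z|=j$, and it suffices to prove (2) and (3) for $\mathsf P_Z$.

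Put $a=n-j$, $c=m-j$ and $\kappa=u-a$. The partitions in $\mathcal J_Z$ are $(\lambda_1,\dots,\lambda_a,\nu)$ with $\lambda_1\geq\dots\geq\lambda_a\geq c+1$, where $\nu=(\nu_1,\dots,\nu_j)$ is fixed and has parts at most $c$. Let $Q_a$ and $W_a$ be the universal rank $a$ quotients of $Q$ and $W^*$, with kernels $Q'$ and $\cC$, and put $\eta=Q_a\otimes W_a$. Then $\mathcal J_Z$ is the direct image from $\Gr(Q,a)\times\Gr(W^*,a)$ of
$$\Sch_\nu Q'\otimes\Sch_\nu\cC\otimes(\det Q_a\otimes\det W_a)^{c+1}\otimes\Sym\eta,$$
which has no higher direct images \cite{RW}. To see this, note that by Bott's theorem the two modules have the same character. Both are generated by their lowest summand, since the relevant products of highest weight vectors are nonzero. By the Littlewood--Richardson rule each of their summands occurs just once in the free module on that lowest summand. So they are the same quotient of it.

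Let $\cK=\ker(U\to Q_a)$, of rank $\kappa$, so that $Q'=\cK/\ell$. Insert the twist of \eqref{onP} and apply Bott's theorem to the choice of $\ell\subset\cK$. On $G=\Gr(U,a)\times\Gr(W^*,a)$ we obtain
$$\mathsf P_Z=H^0(G,\cE\otimes\Sym\eta),\qquad
\cE=\Sch_{(c,\nu)}\cK\otimes\Sch_{\nu-1}\cC\otimes(\det Q_a\otimes\det W_a)^c,$$
where $\nu-1=(\nu_1-1,\dots,\nu_j-1)$. All weights here are dominant, so there is no higher cohomology.

\step{The weights} The kernel of $U\otimes W^*\to\eta$ is an extension of $\cK\otimes W_a$ by $U\otimes\cC$. Its Koszul complex \cite[\S5.1]{W} shows that every constituent of $\Tor_i(\mathsf P_Z,\CC)$ occurs in some
$$H^l\big(G,\ \cE\otimes\wedge^{e_1}(\cK\otimes W_a)\otimes\wedge^{e_2}(U\otimes\cC)\big),\qquad i=e_1+e_2-l.$$
This bundle is a direct sum of copies of bundles $(\det Q_a)^c\otimes\Sch_\mu\cK\otimes\Sch_\beta W_a\otimes\Sch_\gamma\cC$ with
$$\mu_1\leq c+a,\qquad \beta_s\geq c,\quad\sum(\beta_s-c)=e_1,\qquad\gamma_s\geq\nu_s-1,\quad\sum(\gamma_s-\nu_s+1)=e_2.$$
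As $\mu_1\leq c+a$, the shift of $(c^a,\mu)$ has a repetition or no inversion. So all of $l$ comes from the second Grassmannian. There, suppose that $\gamma_s$ moves past $l_s$ entries of $\beta$, so that $l=\sum l_s$.

The resulting highest weight has two kinds of entries. The entry coming from $\beta_s$ lies between $\beta_s$ and $\beta_s+j=m+(\beta_s-c)$. The entry coming from $\gamma_s$ is $\gamma_s-l_s$. It is at least $\nu_s-1$, since if $l_s>0$ it precedes an entry greater than $c$. As $\nu_s-1\leq m$, the total excess of the entries over $m$ is at most
$$e_1+\sum_s(\gamma_s-l_s-\nu_s+1)=i.$$
So (2) holds for highest weights. Its conditions are convex and symmetric, so it holds for all weights.

\step{The depth} The preimage of the origin in $\operatorname{Spec}\Sym\eta$ is the zero section. Hence the local cohomology at the origin is
$$H^{l+a^2}_{\mathfrak m}(\mathsf P_Z)=H^l(G,\cE\otimes\det\eta^*\otimes\Sym\eta^*).$$
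The summands are $\Sch_\beta Q_a\otimes\Sch_{(c,\nu)}\cK\otimes\Sch_\beta W_a\otimes\Sch_{\nu-1}\cC$ with all $\beta_s\leq c-a$. After shifting, $\beta$ becomes a set of $a$ integers at most $m$, the block of $\cK$ becomes $(m,Z,-1,\dots,-(u-n-1))$, and the block of $\cC$ becomes $Z$.

Suppose there is no repetition. Then each shifted entry of $\beta$ is either smaller than all $\kappa+j$ entries of these two blocks, or is one of the $c$ elements of $[0,m-1]\setminus Z$. In the second case it is still smaller than $m$. Therefore $l\geq a(\kappa+j)-c(\kappa+j-1)$. Since $un=a^2+a(\kappa+j)+\kappa j$, the Auslander--Buchsbaum formula gives
$$\operatorname{pd}\mathsf P_Z\leq\kappa j+c(\kappa+j-1)\leq m(\kappa+c)=m(m+u-n).\qedhere$$
\end{proof}

Part (3) is what lets us ignore linear series of dimension greater than $m$.

\begin{lemma}\label{special}
Let $C$ be Brill--Noether general through rank $m$. Let $\psi:\cU\to\cW$ be a map of vector bundles on $C_n$ that is isomorphic in the derived category to a twist of $\varphi$ by a line bundle. Then $\cH^j(\Sym^m\psi)$ has a finite resolution whose $i$th term is the vector bundle associated with $\cU$, $\cW$ and the representation $\Tor_i^A(\sH^j,\CC)$. Here $U$ and $W$ have the ranks of $\cU$ and $\cW$.
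\end{lemma}

\begin{proof}
Put $p=m(m+\max(g-n,1))$. The locus where $\psi$ has corank at least $i$ is $C^i_n=\{D:h^0(D)>i\}$. Let $i\geq1$ and $\kappa=g-n+i\geq1$. We claim that
\begin{equation}\label{codim}
\operatorname{codim}C^i_n\geq\min(i\kappa,p).
\end{equation}
If $C^i_n$ is nonempty then $\dim C^i_n=\dim W^i_n+i$, because $C^i_n\setminus C^{i+1}_n$ is dense in it \cite[IV.1.7]{ACGH}. For $n<g$, the hypothesis gives codimension at least $i\kappa$ when $i\leq m$, and the remaining loci lie in $C^m_n$. For $n\geq g$, use $W^i_n\cong W^{\kappa-1}_{2g-2-n}$. This gives codimension at least $i\kappa$ when $\kappa\leq m+1$, and at least $(m+1)^2$ for the remaining loci. So \eqref{codim} holds.

The minimal free resolution of $\sH^j$ is equivariant, so it defines a complex $\cF_\bullet$ on $C_n$ with the stated terms. Suppose that $\xi$ is a generic point of the support of its higher homology, and let $i,\kappa$ be the dimensions of the cokernel and kernel of $\psi$ at $\xi$. The local Betti numbers of $\sH^j$ are constant along the corresponding orbit of matrices, which has codimension $i\kappa$. With Proposition~\ref{generic}(3), this shows that $(\cF_\bullet)_\xi$ is homotopy equivalent to a free complex of length at most $\min(i\kappa,p)$. By \eqref{codim} this is at most the depth of $\OO_\xi$, which contradicts the acyclicity lemma \cite{PS}.

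So in local trivializations $\Tor^A_{>0}(\sH^j,\OO_{C_n})=0$ for every $j$. It follows that $\cH^j(\Sym^m\psi)=\sH^j\otimes_A\OO_{C_n}$, and $\cF_\bullet$ resolves it.
\end{proof}

As in \cite{LLP}, we get vanishing by bounding the cohomology of each term of the resolution.

\begin{prop}\label{vanish}
Under the hypotheses of Theorem~\ref{main}, $b_{n,j}=\chi(C_n,N_L\otimes\cH^j)$.
\end{prop}

\begin{proof}
It suffices to show that $N_L\otimes\cH^j$ has no higher cohomology for $j<m$. Proposition~\ref{koszul} then gives the claim for $j<m$, and the case $j=m$ follows by comparing Euler characteristics.

If $n\geq2g-1$ then $\varphi$ is injective on fibers, so $\cH^j=0$ for $j<m$. The same vanishing holds for $n\geq g+m$, since a nonzero summand in Proposition~\ref{generic}(1) with $u=g$ has $T\cup\{m\}\supset[0,n-g]$. So assume $1\leq n\leq\min(2g-2,g+k)$. By Lemma~\ref{special} it is enough to show that $N_L\otimes\cF_i$ has no cohomology above degree $i$, and we may check this after pulling back to $C^n$.

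On $C^n$, the bundle $E_{n,B}$ has a filtration with quotients $B_s(-\sum_{t<s}\Delta_{ts})$. Here $B_s$ is pulled back from the $s$th factor and the $\Delta_{ts}$ are the diagonals. So $N_L\otimes\cF_i$ is filtered by line bundles
$$\mathcal L=\bigotimes_s(L\otimes K^{-a_s})_s\otimes\OO\Big(\sum_{t<s}(a_s-1)\Delta_{ts}\Big),$$
with $(a_s)$ as in Proposition~\ref{generic}(2). At most $i$ indices have $a_s>m$. Project $C^n$ onto those factors. It suffices to show that $\mathcal L$ has no higher cohomology on the fibers.

Let $f_s$ be the class of a point on the $s$th factor. The classes $\Delta_{ts}+(g-1)(f_s+f_t)$ and $-\Delta_{ts}+(g+1)(f_s+f_t)$ are nef, being the pullbacks of $\theta$ by the difference and sum maps. On a fiber, the diagonals occur in $\mathcal L$ with coefficients in $[-2,k]$. Each such term becomes nef on adding $\gamma(f_s+f_t)$, where $\gamma=\max(k(g-1),2g+2)$. Each frozen coordinate lowers the degree on each moving factor by at most $2\leq\gamma$. So $\mathcal L$ minus the canonical class of the fiber is ample as soon as
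$$d>(k+2)(2g-2)+(n-1)\gamma.$$
This holds for $d\geq2(k+2)g^2$. Indeed, if $k=0$ then $(n-1)\gamma\leq2g^2-2$, and if $k\geq1$ then $(n-1)\gamma\leq(2g-3)(k+2)g$. Kodaira vanishing finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $\sum_j\chi(N_L\otimes\cH^j)y^j$ is the right side of \eqref{formula}. This does not use the bound $d\geq2(k+2)g^2$.

\step{Passing to the Jacobian} Let $J=\operatorname{Pic}^nC$, and let $\mathcal P$ be the Poincar\'e bundle that is trivial on $\{o\}\times J$. Represent $R\operatorname{pr}_*(K\otimes\mathcal P^{-1})$ by a map of vector bundles $\cU\to\cW$, of ranks $N+\epsilon$ and $N$ with $N$ large. By Grothendieck--Riemann--Roch,
$$\operatorname{ch}\cU-\operatorname{ch}\cW=\epsilon-\theta.$$
Let $\pi:\PP(\cW)\to J$ be the bundle of rank one quotients. Then $C_n$ is the zero scheme of $\cU\to\OO(1)$, and has the expected codimension $N+\epsilon$. We have $\OO(\cD)=\mathcal P\otimes\OO(1)$, so $\OO(1)$ has class $x$ on $C_n$.

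Put $\cW'=\ker(\cW\to\OO(1))$ and let $\psi:\cU\to\cW'$ be the induced map on $C_n$. By Serre duality the tautological quotient is the trace map $R\operatorname{pr}_*K(-\cD)\to\OO[-1]$. Both $\psi\otimes\OO(-1)$ and $\varphi$ represent the fiber of this map. Hence $\cH^j=\cH^j(\Sym^m\psi)(-m)$. Since $N_L$ has class $\theta+wx$,
\begin{equation}\label{hrr}
\sum_j\chi(N_L\otimes\cH^j)\,y^j=\int_Je^\theta\operatorname{ch}\Xi,\qquad
\Xi=\sum_jy^j\,\pi_!\big[\cH^j(\Sym^m\psi)(w-m)\big].
\end{equation}

\step{Summing the characters} Let $v_i$ and $z_1,\dots,z_N$ be the $K$-theoretic Chern roots of $\cU$ and $\cW^*$, with $z_N=\OO(-1)$. Put $H(\zeta)=\prod_i(1-v_i\zeta)^{-1}=\sum_lh_l\zeta^l$. We compute with formal power series in the $v_i$.

By Lemma~\ref{special}, the class of $\cH^j(\Sym^m\psi)$ is the character of Proposition~\ref{generic}(1), with $N-1$ in place of $n$, multiplied by $\prod_{s<N}H(z_s)^{-1}$. This product is a Laurent polynomial. The class of $\OO_{C_n}$ on $\PP(\cW)$ is $H(z_N)^{-1}$. Introduce the column vectors
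$$\mathbf h(l)=(h_{l-N+1},\dots,h_l)^{\mathsf T},\qquad\mathbf z(l)=(z_1^l,\dots,z_N^l)^{\mathsf T},$$
and let $\Delta=\prod_{s<s'}(z_s-z_{s'})$. Suppose $T=\{t_1>\dots>t_{N-1}\}$ has $j(T)$ elements less than $m$. The Jacobi--Trudi identity, and Bott's theorem together with Weyl's character formula, give
\begin{align*}
[\Sch_{[T\cup\{m\}]}\cU]&=(-1)^{j(T)}\det\big(\mathbf h(t_1),\dots,\mathbf h(t_{N-1}),\mathbf h(m)\big),\\
\pi_![\Sch_{[T]}\cW'^*(w-m)]&=\Delta^{-1}\det\big(\mathbf z(t_1),\dots,\mathbf z(t_{N-1}),\mathbf z(m-w)\big).
\end{align*}
The first determinant vanishes if $m\in T$, so we may sum over all $T$. The matrix $\Gamma=\sum_{l\geq0}\mathbf h(l)\mathbf z(l)^{\mathsf T}$ has entries $z_s^{N-i}H(z_s)$, so $\det\Gamma=\Delta\prod_sH(z_s)$. By the Cauchy--Binet formula, $\Xi$ is the coefficient of $\tau$ in
$$(\det\Gamma)^{-1}\det\Big(\Gamma-(1+y)\sum_{a<m}\mathbf h(a)\mathbf z(a)^{\mathsf T}+\tau\,\mathbf h(m)\mathbf z(m-w)^{\mathsf T}\Big).$$
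Now apply $\det(1+XY)=\det(1+YX)$, as is done in random matrix theory \cite{TW}. We find that $\Xi$ is the determinant of the matrix $M_n$ with each $I_{a,b}$ replaced by
$$\mathsf I_{a,b}=\mathbf z(b)^{\mathsf T}\,\Gamma^{-1}\,\mathbf h(a).$$

\step{The entries} The row vector $\mathbf z(b)^{\mathsf T}\Gamma^{-1}$ lists the coefficients of the polynomial $R_b$ of degree less than $N$ with $R_b(z_s)=z_s^b/H(z_s)$ for all $s$. Hence $\mathsf I_{a,b}=[\xi^a]\,H(\xi)R_b(\xi)$, which is a symmetric Laurent polynomial in the Chern roots. Put $F(\zeta)=H(\zeta)\prod_s(1-\zeta/z_s)$. When the $z_s$ are near $1$, Lagrange's formula reads
$$\mathsf I_{a,b}=[\xi^a]\ \frac1{2\pi\sqrt{-1}}\oint\frac{F(\xi)}{F(\zeta)}\,\frac{\zeta^b\,d\zeta}{\xi-\zeta},$$
with the integral over a small circle about $\zeta=1$. We may expand this identity about $v_i=z_s=1$ and apply the Chern character. The power sum $\sum v_i^l-\sum z_s^{-l}$ becomes $\epsilon-l\theta$, so $F$ becomes
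$$F(\zeta)=(1-\zeta)^{-\epsilon}\exp\Big(-\frac{\theta\zeta}{1-\zeta}\Big).$$
Regard $\theta$ as a variable. At $\theta=0$ the integral is zero if $n<g$, and otherwise it is the Taylor polynomial of degree $n-g$ of $\xi^b$ at $\xi=1$. In both cases its coefficient of $\xi^a$ is
$$\sum_{a\leq i\leq n-g}(-1)^{i-a}\binom bi\binom ia=\binom ba\binom{n-g-b}{n-g-a}.$$
Differentiating in $\theta$ multiplies the integrand by $-(\xi-\zeta)/((1-\xi)(1-\zeta))$, which separates the variables. Substituting $\zeta=1-v$, we get
$$\frac{\partial}{\partial\theta}\operatorname{ch}\mathsf I_{a,b}
=\Big([\xi^a]\frac{F(\xi)}{1-\xi}\Big)\cdot\Big([v^{-1}]\,(1-v)^bv^{\epsilon-1}e^{\theta(1-v)/v}\Big)=P_a(\theta)\,Q_b(\theta).$$
For the second factor we used $(-1)^{i-\epsilon}\binom{b+i}{i-\epsilon}=\binom{n-g-b}{i-\epsilon}$. Thus $\operatorname{ch}\mathsf I_{a,b}=I_{a,b}(\theta)$ and $\operatorname{ch}\Xi=\det M_n(\theta,y)$. Since $\int_J\theta^g=g!$, the theorem follows from \eqref{hrr} and Proposition~\ref{vanish}.
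\end{proof}

\begin{rem}
For $n<g$ and $b\geq0$ one has $Q_b=\frac{b!}{(b+\epsilon)!}t^\epsilon e^{-t}P_b$. So $I_{a,b}$ is, up to conjugation, the discrete Laguerre kernel of Borodin and Olshanski \cite{BO}.
\end{rem}

The remaining statements rest on the supports of the $\cH^j$; compare \cite[\S5]{CKP}.

\begin{lemma}\label{support}
On any curve, if $0\leq j\leq m$ and $\kappa=g-n+j\geq1$, then $\cH^j$ has support $C^j_n$.
\end{lemma}

\begin{proof}
Near a divisor $D$ with $h^0(D)=i+1$, the complex $\varphi$ is homotopy equivalent to a map $\OO^{g-n+i}\to\OO^i$ that vanishes at $D$. If $i<j$, its $m$th symmetric power has no term in degree $j$. If $i=j$, the term in degree $j$ is nonzero and is the last one, so $\cH^j_D\neq0$ by Nakayama's lemma. The divisors with $i=j$ are dense in $C^j_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{leading}]
By Theorem~\ref{main} we may take $C$ to be Petri general. If $\rho<0$ then $\cH^j=0$. Otherwise $C^j_n$ has dimension $\rho+j$, and the leading term of $\chi(N_L\otimes\cH^j)$ is
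$$\mu\cdot(x^{\rho+j}\cdot C^j_n)\,\frac{d^{\rho+j}}{(\rho+j)!},$$
where $\mu$ is the length of $\cH^j$ at the generic points of $C^j_n$.

By the Petri condition, at such a point the entries of the $j\times\kappa$ matrix in the last proof form a regular system of parameters. Proposition~\ref{generic}(1), with $(\kappa,j)$ in place of $(u,n)$, gives
$$\mu=\sum_{\nu\subset((m-j)^j)}\dim\Sch_{(m-j,\nu)}\CC^\kappa\cdot\dim\Sch_\nu\CC^j=\dim\Sch_{((m-j)^{j+1})}\CC^{\kappa+j}.$$
The second equality is the Littlewood--Richardson rule for a rectangle. The last dimension is $\operatorname{PP}(m-j,j+1,\kappa-1)$.

The variety $G^j_n$ is the zero scheme of $\cU\to\mathcal Q$ in the bundle of rank $j+1$ quotients $\mathcal Q$ of $\cW$ over $J$. The bundle $\PP(\mathcal Q)$ over $G^j_n$ maps birationally to $C^j_n$, so $x^{\rho+j}\cdot C^j_n$ is the degree of the Schur class $s_{(\rho)}(\mathcal Q)$ on $G^j_n$. With $\lambda=(\kappa+\rho,\kappa^j)$, the Gysin formula of \cite{JLP} evaluates this as
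$$\int_Js_\lambda(\cW-\cU)=g!\det\Big(\frac1{(\lambda_a-a+b)!}\Big)=f^\lambda.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
By Proposition~\ref{koszul}, $b_{n,j}$ is upper semicontinuous in $(C,L)$. Brill--Noether general curves are dense in moduli, so the inequality follows from Theorem~\ref{main}.

Suppose that some $W^j_n(C)$ with $1\leq j\leq m$ and $g-n+j\geq1$ is nonempty and has dimension greater than $\rho=g-(j+1)(g-n+j)$. For all $L$ of large degree, Fujita vanishing and Proposition~\ref{koszul} give $b_{n,j}=\chi(N_L\otimes\cH^j)$. By Lemma~\ref{support} this is a nonzero polynomial in $d$ of degree $\dim W^j_n+j>\rho+j$. By Corollary~\ref{leading} it exceeds the value in \eqref{formula} for $d\gg0$.
\end{proof}

We close by showing that the degree must be of order $kg^2$.

\begin{prop}\label{sharp}
Let $C$ be a general curve of genus $g\geq3$, and let $\delta>0$. For arbitrarily large $k$ there are line bundles of degree $d\geq\max\{2g+2k+1,\ (1-\delta)kg(g-1)\}$ for which \eqref{formula} fails.
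\end{prop}

\begin{proof}
Take $n=g-1$. The sheaf $\cH^0$ is reflexive and $\varphi$ is surjective outside codimension two, so $\cH^0=\omega_{C_n}^{-m}$. Let $\tau$ be rational, $k\tau$ an integer, and $L=K(k\tau\,o)$. Then $N_L\otimes\cH^0=\OO(kD_\tau)$, where $D_\tau=\tau(o+C_{n-1})-K_{C_n}$ has class $\tau x-\theta$. Proposition~\ref{koszul} gives $b_{n,0}=h^0(kD_\tau)$, while \eqref{formula} predicts $\chi(kD_\tau)$.

For $\tau_0=g(g-1)$, the pullback of $D_{\tau_0}$ to $C^n$ has class $\sum_{t<s}(\Delta_{ts}+(g-1)(f_s+f_t))$. This is the pullback of an ample class by the product of the difference maps. As $C$ is not hyperelliptic, that morphism contracts only the small diagonal. So $D_{\tau_0}$ is nef and big but not ample, and by Nakamaye's theorem \cite[\S10.3]{L} its augmented base locus is a curve.

For $\tau$ near $\tau_0$ the stable base locus of $D_\tau$ lies in this curve. Hence the asymptotic cohomological functions $\widehat h^i(D_\tau)$ vanish for $i\geq2$ \cite{K}. By \cite{dFKL}, a divisor $D$ is ample if, for some very ample $A$, all $\widehat h^i(D-tA)$ with $i>0$ vanish for all small $t\geq0$. So there are $\tau<\tau_0$, arbitrarily close to $\tau_0$, with $\widehat h^1(D_\tau)>0$. By continuity of $\widehat h^1$ we may take $\tau$ rational. For such $\tau$ we have $h^0(kD_\tau)>\chi(kD_\tau)$ for infinitely many $k$.
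\end{proof}

\end{document}
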